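# The Proof Complexity of CAQE: Clausal Abstraction Is Incomparable with QBF Resolution and QCDCL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clausal abstraction, the paradigm behind the QBF solver CAQE, has been modelled since 2017 by the calculus ∀Red+Res, which is equivalent to level-ordered Q-resolution. We analyse CAQE with failed assumptions and reuse of refinements, and show that this correspondence fails exponentially in both directions. Our main theorem determines the propositional reasoning that CAQE performs: for every propositional proof system P closed under projections, ∀Red+P simulates CAQE if and only if P simulates DNF-resolution. This holds although the SAT solver inside CAQE is limited to resolution. As a consequence, formulas with a single universal variable are easy for CAQE but exponentially hard for LQU⁺-Res, IRM-calc and QCDCL. If only SAT calls are counted, CAQE is equivalent to ∀Red+Res on up to four quantifier blocks and exponentially weaker on five. A one-line change of the algorithm restores the equivalence on all prefixes. Finally, CAQE and QCDCL remain incomparable when propositional reasoning is free on both sides.

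## 1 Introduction

The theory of SAT solving rests on the equivalence of conflict-driven clause learning (CDCL) and resolution [14]. For Quantified Boolean Formulas (QBF) there are several solving paradigms, and one would like such a result for each of them. For quantified CDCL (QCDCL) the expected statement is false: QCDCL and Q-resolution are incomparable [3].

Less is known about clausal abstraction, which was introduced with the solvers Qesto [11] and CAQE [15, 19] and has been very successful in QBF competitions. Tentrup [18] proposed ∀Red+Res as the corresponding calculus and proved it equivalent to level-ordered Q-resolution. This would place a leading solver near the bottom of the QBF simulation order.

Böhm and Beyersdorff [7] recently formalised the core procedure of CAQE, which has neither failed assumptions nor reuse of refinements, as a proof system $\mathsf{CAQE}^{\mathrm{core}}$. With propositional reasoning discounted, they showed that it is strictly weaker than ∀Red+Res, and strictly weaker than QCDCL on false $\Sigma_3^b$ formulas with the XT-property. Their work leaves three questions open.

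1. Does ∀Red+Res simulate CAQE, or at least its core, when the work of the SAT solver is counted?
2. Does ∀Red+Res capture the full algorithm?
3. How does the full algorithm compare with QCDCL?

**Our results.** We answer all three questions. Table 1 gives an overview.

**(a)** Let ∀Red+P be Tentrup's calculus with a propositional system P in place of resolution. Under a mild closure condition on P, it simulates CAQE *if and only if* P simulates DNF-resolution, the extension of resolution whose lines are arbitrary DNFs (Theorem 9). The same holds for the core procedure. It follows that CAQE is not simulated by Q-resolution, its long-distance and universal extensions, the expansion calculi up to IRM-calc, or Res($k$)+∀red for any constant $k$ (Theorem 11). The upper bounds hold whichever satisfying assignments the SAT solver returns, provided it reports minimal sets of failed assumptions. Conversely, CAQE does not even simulate ∀Red+Res (Theorem 13).

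**(b)** If only SAT calls are counted, ∀Red+Res captures CAQE on up to four quantifier blocks. On all prefixes it captures a variant that passes on the selector values exactly as the SAT solver returns them (Theorem 15). For CAQE itself the equivalence fails at five blocks, where reusing refinements causes an exponential slowdown in every run (Theorem 16).

**(c)** CAQE and QCDCL are incomparable even in the setting in which QCDCL simulates the core procedure (Theorem 17). There are also true formulas on which every CAQE run beats every QCDCL run exponentially (Proposition 18).

| Measure | System | Simulates CAQE? | Simulated by CAQE? |
|---|---|---|---|
| full size | ∀Red+DNF-Res | yes | no |
| full size | ∀Red+Res, Q-Res, LQU⁺-Res, ∀Exp+Res, IRM-calc, Res($k$)+∀red | no | no |
| oracle size | ∀Red+Res | yes | only up to four blocks |
| either | QCDCL | no | no |

*Table 1. CAQE and other proof systems on false QCNFs.*

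Technically, (a) exploits the auxiliary variables by which CAQE records which clauses are satisfied. We show that universal quantification can turn them into extension variables for conjunctions, using clauses that are useless to the calculi above. Our lower bounds against ∀Red+Res use a second observation: a refinement loop cannot learn a lemma once its abstraction is unsatisfiable.

**Relation to earlier work.** Böhm and Beyersdorff [7] pointed out that eliminating the auxiliary variables might be expensive. Supplying extension variables that only one of two systems can use is a strategy of Yolcu and Heule [20]. We combine our quantified gadget with three known tools:

- the description of Res($k$) by extension variables, due to Atserias and Bonet [1];
- a variant of the reduction to minimal unsatisfiability of Papadimitriou and Wolfe [13];
- the Res($k$) hierarchy theorem of Segerlind, Buss and Impagliazzo [16].

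Theorem 17 forces unwanted propagations, as the trapdoor formulas of [3] do. The lower bound in Proposition 18 uses a counting argument of Janota [10].

**Organisation.** Section 2 fixes notation and Section 3 defines the proof system. Section 4 proves the characterisation by DNF-resolution. Sections 5, 6 and 7 compare CAQE with the QBF resolution calculi, with ∀Red+Res in the oracle model, and with QCDCL. Section 8 concludes.

## 2 Preliminaries

A QCNF has the form $\Phi=Q_1V_1\dots Q_dV_d\cdot\varphi$, where the quantifiers alternate, $Q_d=\exists$, and $\varphi$ is a set of non-tautological clauses. We write $C|_V$ for the subclause of $C$ over the variables $V$. For $S\subseteq\varphi$ and an assignment $\alpha$ we put
$$S|_V:=\bigvee_{C\in S}C|_V,\qquad S[\alpha]:=\{C\in S:\alpha\text{ satisfies no literal of }C\}.$$
The clauses of $S[\alpha]$ are *open* under $\alpha$. We call $S$ *false from block $i$* if
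$$Q_iV_i\dots Q_dV_d\cdot\bigwedge_{C\in S}C|_{V_i\cup\dots\cup V_d}$$
is false, and *true from block $i$* otherwise. In particular, $S$ is false from block $d+1$ exactly if $S\ne\emptyset$.

One proof system *simulates* another if it has proofs of size polynomial in the size of the formula and of the other system's proof. Exponential means $2^{n^{\Omega(1)}}$ for formulas of size $n^{O(1)}$.

In resolution (Res) we allow weakening and tautological axioms, which do not shorten refutations. The lines of *DNF-resolution* (DNF-Res) are disjunctions of cubes. It has weakening, the axioms $\ell\vee\bar\ell$, and the rules
$$\frac{A\vee\tau\qquad B\vee\tau'}{A\vee B\vee(\tau\wedge\tau')}\qquad\text{and}\qquad\frac{A\vee\tau\qquad B\vee\bigvee_{\ell\in\tau}\bar\ell}{A\vee B}\ \ \text{(cut)}.$$
Res($k$) is its restriction to cubes of at most $k$ literals [12], so Res(1) is Res.

**Theorem 1** ([16]). *For every constant $k\ge1$ there are CNFs that have polynomial-size Res($k+1$) refutations and require exponential-size Res($k$) refutations.*

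A CNF $\Gamma$ *projects to* a CNF $G$ if some substitution of literals and constants for variables makes every clause of $\Gamma$ true, tautological, or a superclause of a clause of $G$. A propositional proof system P is *closed under projections* if, in this situation, a P-refutation of $\Gamma$ of size $s$ implies a P-refutation of $G$ of size polynomial in $s+|\Gamma|+|G|$. Res, Res($k$) and DNF-Res have this property, since the substitution can be applied to each line.

The lines of **∀Red+P** are pairs $W^i$ with $W\subseteq\varphi$ and $0\le i\le d$. They are derived as follows.

- $\{C\}^d$ is an axiom for each $C\in\varphi$.
- If $Q_i=\exists$, then from $W_1^i,\dots,W_g^i$ and a P-refutation of $\bigwedge_hW_h|_{V_i}$ derive $(\bigcup_hW_h)^{i-1}$.
- If $Q_i=\forall$ and $W|_{V_i}$ is not tautological, then from $W^i$ derive $W^{i-1}$ (reduction).

A refutation ends in a line $W^0$. By induction, if $W^i$ is derivable then $W$ is false from block $i+1$. The size is the number of lines plus the sizes of the P-refutations. For P = Res this is the calculus of [18] as presented in [7]. The oracle version $\forall\mathsf{Red{+}Res}^{\mathrm{NP}}$ counts only lines.

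For a QCNF $\Phi=\exists X\forall U\exists T\cdot\varphi$, the *expansion* $\mathrm{Exp}(\Phi)$ is the conjunction, over all assignments $\mu$ of $U$, of $\varphi$ restricted by $\mu$, with each $t\in T$ renamed to $t^\mu$.

## 3 Formalising full CAQE as a proof system

CAQE has a *selector variable* $b_C$ for each clause $C$, meaning that $C$ is left to the inner blocks. For each block it maintains a family $\mathcal R_i$ of subsets of $\varphi$, the *refinements*, which persists throughout the run. Initially $\mathcal R_i=\emptyset$ for $i<d$. The family $\mathcal R_d$ consists of all singletons, since the last block cannot leave a clause open.

The *abstraction* of block $i$ for $S\subseteq\varphi$ is
$$A_i(S):=\bigwedge_{C\in S}(C|_{V_i}\vee b_C)\ \wedge\bigwedge_{W\in\mathcal R_i}\ \bigvee_{C\in W}\bar b_C$$
if $Q_i=\exists$, and
$$A_i(S):=\bigwedge_{C\notin S}\bar b_C\ \wedge\bigwedge_{C\in\varphi}\ \bigwedge_{\ell\in C|_{V_i}}(\bar\ell\vee\bar b_C)\ \wedge\bigwedge_{W\in\mathcal R_i}\ \bigvee_{C\notin W}b_C$$
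if $Q_i=\forall$. An implementation communicates $S$ to its SAT solver through assumptions.

**Definition 2** (CAQE). A *run* is an execution of $\mathrm{solve}(1,\varphi)$, where $\mathrm{solve}(i,S)$ repeats the following steps.

1. Query whether $A_i(S)$ is satisfiable. If not, choose $W$ such that $A_i(W)$ is unsatisfiable, with $W\subseteq S$ if $Q_i=\exists$, with $W\supseteq S$ if $Q_i=\forall$, and with $W=S$ if $i=1$. Return $(\text{false},W)$ if $Q_i=\exists$ and $(\text{true},W)$ if $Q_i=\forall$.
2. Otherwise choose a model $\alpha\cup\beta$, where $\alpha$ assigns $V_i$ and $\beta$ assigns the selectors. Put $S':=S[\alpha]$.
3. Let $(a,W):=\mathrm{solve}(i+1,S')$. If $i=d$, then $S'=\emptyset$ and we take $(a,W):=(\text{true},\emptyset)$.
4. If $Q_i=\exists$ and $a$ is true, return $(\text{true},W\cup(\varphi\setminus\varphi[\alpha]))$. If $Q_i=\forall$ and $a$ is false, return $(\text{false},W)$. Otherwise add $W$ to $\mathcal R_i$.

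A *$\mathsf{CAQE}$ proof* is a run together with a Res refutation of $A_i(W)$ for every return in step 1. Its *oracle size* is the number of queries. Its *size* also includes the sizes of the Res refutations.

The variant $\mathsf{CAQE}^{\mathrm{sel}}$ uses $S':=\{C\in S:\beta(b_C)=1\}$ in step 2.

The choice of $W$ in step 1 models failed assumptions. The choice $S'=S[\alpha]$ corresponds to the canonical selector assignments of [7, 15], and Qesto enforces it by its encoding [11]. Allowing the Res refutations of one block to share lines, as an incremental SAT solver does, changes the size only polynomially. Oracle size discounts propositional hardness in the sense of [6, 7]. We do not model preprocessing, or the expansion and strengthening rules of [18].

If $\mathcal R_i$ is emptied at the start of every call with $i<d$, we speak of CAQE *without reuse*. The system $\mathsf{CAQE}^{\mathrm{core}}$ of [7] has no reuse and always refines with the whole set $S'$. It records each call in a so-called slice. We count its Res refutations unless we speak of oracle size. On a prefix $\exists X\forall U\exists T$, the following data form a $\mathsf{CAQE}^{\mathrm{core}}$ refutation:

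- assignments $\alpha_1,\dots,\alpha_g$ of $X$ with $\varphi[\alpha_h]\not\subseteq\varphi[\alpha_j]$ for $h<j$;
- for each $j$, an assignment $\mu_j$ of $U$ and a Res refutation of $\varphi$ restricted by $\alpha_j\cup\mu_j$;
- a Res refutation of $A_1(\varphi)$ for $\mathcal R_1=\{\varphi[\alpha_1],\dots,\varphi[\alpha_g]\}$.

**Lemma 3.**

1. *If $Q_i=\exists$, then $\alpha$ extends to a model of $A_i(S)$ exactly if $S[\alpha]$ includes no member of $\mathcal R_i$. If $Q_i=\forall$, it does so exactly if $S[\alpha]$ is included in no member of $\mathcal R_i$.*
2. *Every $\mathsf{CAQE}$ run is a $\mathsf{CAQE}^{\mathrm{sel}}$ run.*
3. *In both systems every call $\mathrm{solve}(i,S)$ terminates. If it returns $(\mathrm{false},W)$, then $W\subseteq S$ and $W$ is false from block $i$. If it returns $(\mathrm{true},W)$, then $W\supseteq S$ and $W$ is true from block $i$.*

*Proof.* Fix $\alpha$. The characteristic function of $S[\alpha]$ is the least (for $\exists$) or greatest (for $\forall$) selector assignment that satisfies the clauses other than the refinements. The refinement clauses are negative for $\exists$ and positive for $\forall$. This gives (1) and (2).

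We prove the claims on $W$ by induction on the time of return. By the induction hypothesis, the members of $\mathcal R_i$ are false from block $i+1$ if $Q_i=\exists$, and true from block $i+1$ if $Q_i=\forall$. Returns in step 1 are therefore correct by (1). For returns in step 4, the move $\alpha$ is a witness, because $S'\supseteq S[\alpha]$ on existential blocks and $S'\subseteq S[\alpha]$ on universal blocks. Finally, each added refinement is falsified by the current $\beta$. It is therefore new, and the run terminates. ∎

Hence both systems are sound and complete.

## 4 Selector variables and DNF-resolution

We begin with the simulation.

**Proposition 4.** *∀Red+DNF-Res simulates $\mathsf{CAQE}^{\mathrm{sel}}$, $\mathsf{CAQE}$ and $\mathsf{CAQE}^{\mathrm{core}}$. A run with $q$ queries yields a refutation with at most $q+|\varphi|$ lines.*

*Proof.* For each answer $(\text{false},W)$ at block $i$ we derive a line $\widetilde W^{\,i-1}$ with $\widetilde W\subseteq W$, by induction on time.

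If $Q_i=\forall$, the recursive call provides $\widetilde W^{\,i}$. Since $\widetilde W\subseteq S[\alpha]$, the assignment $\alpha$ falsifies $\widetilde W|_{V_i}$, and reduction applies.

If $Q_i=\exists$, let $W_1,\dots,W_g$ be the members of $\mathcal R_i$ included in $W$. We have lines $\widetilde W_h^{\,i}$, which are axioms if $i=d$. In the Res refutation of $A_i(W)$, substitute $0$ for $b_C$ if $C\notin W$, and substitute the cube $\neg(C|_{V_i})$ for $b_C$ if $C\in W$. The empty cube is the constant $1$.

Every line becomes a DNF. A resolution step becomes a cut, or a weakening if its pivot became constant. The axioms $C|_{V_i}\vee b_C$ become tautologies with short derivations. Each refinement clause becomes true or becomes some $W_h|_{V_i}$, which is a weakening of $\widetilde W_h|_{V_i}$. We obtain a DNF-Res refutation of $\bigwedge_h\widetilde W_h|_{V_i}$ and derive $(\bigcup_h\widetilde W_h)^{i-1}$.

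For $\mathsf{CAQE}^{\mathrm{core}}$, apply the same induction to the refutation slices, with $W$ the set of clauses present in the slice. ∎

The converse rests on the following idea. Let $p,q$ be outer existential variables, followed by $\forall u\exists t$, and consider
$$D=\bar p\vee\bar q\vee t,\qquad D_p=p\vee u\vee\bar t,\qquad D_q=q\vee\bar u\vee\bar t.$$
The sets $\{D,D_p\}$ and $\{D,D_q\}$ are false from block 2. As refinements they give $b_D\to p$ and $b_D\to q$, and the abstraction already contains $p\wedge q\to b_D$. So $b_D$ is an extension variable for $p\wedge q$. In the expansion, however, the substitution $t^0\mapsto p$, $t^1\mapsto q$ makes all the clauses tautological.

It remains to make CAQE learn these refinements. As written, $D$ and $D_p$ are never open together. Moreover the refinements are redundant, so a run might finish without them. We solve the first problem by copying variables and the second by making every refinement indispensable.

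**Definition 5.** Let $G$ be a CNF without empty or tautological clauses, and let $\pi$ be a DNF-Res refutation of $G$ over the variables of $G$. Let $\mathcal T$ be the set of non-empty cubes in $\pi$, and let $w\ge2$ bound their size.

For $\tau\in\mathcal T$ and $\ell\in\tau$ take a new variable $x_{\tau,\ell}$, and put $N_\tau:=\bigvee_{\ell\in\tau}\bar x_{\tau,\ell}$. Let $E_1,\dots,E_M$ list

- the clauses of $G$,
- the *links* $\bar\ell\vee x_{\tau,\ell}$, and
- the *hidden clauses* $\ell\vee N_\tau$,

where $\ell\in\tau\in\mathcal T$. Write $E_j=\lambda_{j,1}\vee\dots\vee\lambda_{j,m_j}$, with $\ell$ first in a hidden clause. Take new variables $y_1,\dots,y_M$ and put $Y_j:=\bigvee_{h\ne j}y_h$. The CNF $H$ consists of
$$\begin{aligned}
&K_j:=E_j\vee Y_j &&(j\le M),\\
&K_{j,r}:=\lambda_{j,1}\vee\dots\vee\lambda_{j,r-1}\vee\bar\lambda_{j,r}\vee\bar y_j\vee Y_j &&(j\le M,\ r\le m_j),\\
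&\bar y_h\vee\bar y_j&&(h<j\le M).
\end{aligned}$$

Let $X$ be the set of variables of $H$, let $U$ consist of $\lceil\log_2w\rceil$ new variables, and let $T=\{t_\tau:\tau\in\mathcal T\}$. For each $\tau$ choose pairwise different clauses $U_{\tau,\ell}$ $(\ell\in\tau)$, each containing one literal of every variable in $U$.

The QCNF $\Phi_\pi=\exists X\forall U\exists T\cdot\varphi$ is obtained from $H$ by adding
$$D_\tau:=N_\tau\vee t_\tau\qquad(\tau\in\mathcal T)$$
and replacing $K_j$, for each hidden clause $E_j=\ell\vee N_\tau$, by
$$D_{\tau,\ell}:=\ell\vee Y_j\vee U_{\tau,\ell}\vee\bar t_\tau.$$
For such a replaced clause put $\mathrm{core}(K_j):=\{D_\tau,D_{\tau,\ell}\}$. For every other $K\in H$ put $\mathrm{core}(K):=\{K\}$.

The size of $\Phi_\pi$ is polynomial in $|G|+|\pi|$, and $\mathrm{core}(K)|_X=K$ for all $K\in H$.

Resolving $K_j$ with $K_{j,m_j},\dots,K_{j,1}$ gives $\bar y_j\vee Y_j$, and the binary clauses then give $\bar y_j$. Hence
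$$\text{all }\bar y_j\text{ and all }E_j\text{ have polynomial-size Res derivations from }H.\tag{1}$$
In particular $H$ is unsatisfiable.

For $K\in H$ we define an assignment $\gamma_K$ of $X$. It falsifies all literals of $K$, sets $y_j=1$ if $K=K_j$, and sets all remaining variables to $0$.

**Lemma 6.**

1. *A set $S\subseteq\varphi$ is false from block 2 if and only if it is false from block 3, if and only if it includes $\mathrm{core}(K)$ for some $K\in H$.*
2. *The only clause of $H$ falsified by $\gamma_K$ is $K$.*
3. *Every $C\in\varphi[\gamma_K]$ has $C|_X\subseteq K$. If $E_j$ is hidden, then $\varphi[\gamma_{K_j}]=\mathrm{core}(K_j)$.*

*Proof.* (1) A clause over $X$ is empty on the inner blocks. The pair $\{D_\tau,D_{\tau,\ell}\}$ leaves $t_\tau\wedge\bar t_\tau$ once $U_{\tau,\ell}$ is falsified. So every core is false from blocks 2 and 3. If $S$ includes no core, then setting $t_\tau=1$ exactly for $D_\tau\in S$ satisfies $S$.

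(2) If $K=\bar y_h\vee\bar y_j$, then $\gamma_K$ satisfies every $Y_i$ and every other clause $\bar y_{h'}\vee\bar y_{j'}$. Otherwise $K$ is $K_j$ or $K_{j,r}$, and $y_j$ is the only true $y$-variable. This satisfies all clauses $\bar y_h\vee\bar y_{h'}$, and all $K_h$ and $K_{h,r'}$ with $h\ne j$. Any two of $K_j,K_{j,1},\dots,K_{j,m_j}$ contain complementary literals, so only $K$ is falsified.

(3) If $C\in H$, then $C=K$ by (2). If $C=D_\tau$, then $\gamma_K$ sets all $x_{\tau,\ell}$ to $1$, which happens only if $N_\tau\subseteq K$.

Let $C=D_{\tau,\ell}$ replace $K_j$. Since $Y_j$ is false, $K$ is $K_j$ or some $K_{j,r}$. Then $K$ includes $Y_j$ and contains $\lambda_{j,1}=\ell$ or its negation. Both $K$ and $\ell$ are false under $\gamma_K$, so $\ell\in K$.

These three cases also give the second claim. ∎

Every assignment of $X$ falsifies some $K\in H$ and so leaves $\mathrm{core}(K)$ open. Thus $\Phi_\pi$ is false.

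**Proposition 7.** *Consider any $\mathsf{CAQE}$ run on $\Phi_\pi$ in which the sets $W$ chosen in step 1 at block 3 are inclusion-minimal. The run makes polynomially many queries, and all Res refutations that it requires can be chosen of polynomial size. Moreover, $\Phi_\pi$ has a polynomial-size $\mathsf{CAQE}^{\mathrm{core}}$ refutation. All bounds are polynomial in $|G|+|\pi|$.*

*Proof.* We first consider the final query.

*Claim. If $\mathcal R_1$ contains for every $K\in H$ a set $W_K$ with $\mathrm{core}(K)\subseteq W_K\subseteq\varphi[\gamma_K]$, then $A_1(\varphi)$ has a polynomial-size Res refutation.*

Resolving the refinement clause of $W_K$ with the clauses $C|_X\vee b_C$ gives $W_K|_X$, which equals $K$ by Lemma 6(3). So we can derive $H$, and by (1) also $G$, the links and all $\bar y_j$.

Put $e_\tau:=b_{D_\tau}$. From $N_\tau\vee e_\tau$ and the links we derive
$$e_\tau\vee\bigvee_{\ell\in\tau}\bar\ell.\tag{2}$$
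For a hidden clause $E_j=\ell\vee N_\tau$, Lemma 6(3) gives $W_{K_j}=\{D_\tau,D_{\tau,\ell}\}$. We resolve its refinement clause with $\ell\vee Y_j\vee b_{D_{\tau,\ell}}$ and the units $\bar y_h$, and obtain
$$\bar e_\tau\vee\ell.\tag{3}$$

The clauses (2) and (3) say $e_\tau\leftrightarrow\tau$. As in [1], replace every cube $\tau$ of at least two literals in $\pi$ by $e_\tau$. A cut on $\tau$ is simulated by deriving $A\vee\ell$ for each $\ell\in\tau$ from (3) and resolving these clauses with the other premise. The introduction of $\tau\wedge\tau'$ is simulated by deriving $A\vee\ell$ for $\ell\in\tau$ and $B\vee\ell$ for $\ell\in\tau'$, and resolving them with (2) for $\tau\wedge\tau'$. This proves the claim.

Now take a run as in the statement. By Lemma 6(1), every member of $\mathcal R_1$ is a core, so block 2 is called at most $|H|$ times. Each of these calls returns false, and tries every assignment of $U$ at most once. Since $2^{|U|}\le2w$, there are at most $(4w+1)|H|+1$ queries. The formulas $A_3(\mathrm{core}(K))$ have constant-size refutations.

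At the end $A_1(\varphi)$ is unsatisfiable. By Lemma 3(1), each $\varphi[\gamma_K]$ then includes some $\mathrm{core}(K')\in\mathcal R_1$. Thus $\gamma_K$ falsifies $K'$, and $K'=K$ by Lemma 6(2). The claim applies.

For $\mathsf{CAQE}^{\mathrm{core}}$, list all $\gamma_K$ in any order. The sets $\varphi[\gamma_K]$ are pairwise incomparable by Lemma 6(2). Answer $\gamma_K$ by an assignment that falsifies $\mathrm{core}(K)|_U$, which leaves a formula with a constant-size refutation. The claim, with $W_K=\varphi[\gamma_K]$, supplies the last refutation. ∎

Next we show that the additional clauses are of no use outside CAQE.

**Lemma 8.** *Both $H$ and $\mathrm{Exp}(\Phi_\pi)$ project to $G$.*

*Proof.* Substitute $y_j\mapsto0$ and $x_{\tau,\ell}\mapsto\ell$. Every $K_j$ becomes a clause of $G$ or a tautology, and the other clauses of $H$ become true.

For the expansion, also substitute $t_\tau^\mu\mapsto\ell$ if $\mu$ falsifies $U_{\tau,\ell}$. There is at most one such $\ell$. If there is none, substitute $t_\tau^\mu\mapsto1$. Every copy of $D_\tau$ becomes true or contains $\bar\ell\vee\ell$. The only copy of $D_{\tau,\ell}$ becomes $\ell\vee\bar\ell$. ∎

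**Theorem 9.** *Let P be a propositional proof system closed under projections, and let $\mathsf S$ be any of $\mathsf{CAQE}^{\mathrm{core}}$, $\mathsf{CAQE}$ and $\mathsf{CAQE}^{\mathrm{sel}}$. The following are equivalent.*

1. *P simulates DNF-resolution.*
2. *∀Red+P simulates $\mathsf S$ on all false QCNFs.*
3. *∀Red+P simulates $\mathsf S$ on false QCNFs with three quantifier blocks.*

*Proof.* Proposition 4 shows that (1) implies (2), and (2) trivially implies (3).

Assume (3), and let $\pi$ be a DNF-Res refutation of $G$. By closure under projections we may assume that $G$ has no empty or tautological clause. By Proposition 7, $\Phi_\pi$ has a ∀Red+P refutation of size polynomial in $|G|+|\pi|$.

Its last step contains a P-refutation of a CNF $\bigwedge_hW_h|_X$ in which each $W_h$ is false from block 2. By Lemma 6(1), each $W_h|_X$ is a superclause of a clause of $H$. By Lemma 8 this CNF projects to $G$. Hence $G$ has a polynomial-size P-refutation. ∎

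## 5 CAQE vs QBF resolution: one universal variable suffices

LQU⁺-Res [2] simulates Q-Res, QU-Res and LD-Q-Res, and hence also ∀Red+Res [18] and QCDCL [3, 7]. IRM-calc simulates IR-calc and ∀Exp+Res [5]. We need the rules of these two calculi only for the prefix $\exists X\forall u\exists T$.

On this prefix, a line of either calculus can be written as a clause over $X\cup T$ whose $T$-literals carry annotations from $\{\emptyset,0,1,*\}$. An axiom is a clause of the matrix without its universal literal. It is annotated by the value that falsifies this literal, or by $\emptyset$ if there is none.

In **IRM-calc**, instantiation replaces all annotations $\emptyset$ in a clause by one other annotation. Merging replaces two copies of a literal with different non-empty annotations by one copy annotated $*$. Resolution over $X$ is unrestricted. Resolution over $T$ is allowed in two cases:

- the two pivots have the same annotation, and it is not $*$;
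- one pivot has annotation $\emptyset$, and its premise is instantiated with the annotation of the other pivot.

In **LQU⁺-Res**, a line has one annotation, shared by all its $T$-literals. It records whether the clause contains $u$, $\bar u$, the merged literal $u^*$, or none of them. Resolution over $T$ is as above. In resolution over $X$, the annotation $\emptyset$ gives way to the other one, and different non-empty annotations give $*$. Resolution over $u$ joins a clause annotated $0$ and a clause annotated $1$ into one annotated $\emptyset$. Reduction drops the annotation of a clause without $T$-literals.

**Lemma 10.** *If $\Phi=\exists X\forall u\exists T\cdot\varphi$ has an LQU⁺-Res or IRM-calc refutation with $s$ lines, then $\mathrm{Exp}(\Phi)$ has a Res refutation with $O(s)$ lines.*

*Proof.* For a line $C$ and $c\in\{0,1\}$, let $C^c$ be the following clause. Literals over $X$ are kept. A $T$-literal $\ell$ annotated $\emptyset$, $0$, $1$ or $*$ becomes $\ell^c$, $\ell^0$, $\ell^1$ or $\ell^0\vee\ell^1$, respectively. We derive $C^0$ and $C^1$ for every line. For axioms they belong to $\mathrm{Exp}(\Phi)$.

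Suppose $C'$ arises from $C$ by instantiation, or by changing some non-empty annotations to $*$. Then each of $C'^0$ and $C'^1$ is a weakening of $C^0$ or of $C^1$. This handles instantiation, merging, and the change of annotations in the premises of a resolution step over $X\cup T$. After that change, a step whose pivot is in $X$ or is annotated $\emptyset$, $0$ or $1$ becomes one Res step for each $c$.

In the remaining case the premises are $C\vee\ell$, with $\ell$ annotated $*$, and $D\vee\bar\ell$, with $\bar\ell$ annotated $\emptyset$. We resolve $C^c\vee\ell^0\vee\ell^1$ with $D^0\vee\bar\ell^{\,0}$ and $D^1\vee\bar\ell^{\,1}$. The result $C^c\vee D^0\vee D^1$ is the translation of the conclusion, in which $D$ is instantiated with $*$.

For resolution over $u$, the $c$-th translation of the conclusion is a weakening of the translation of the premise annotated $c$. Reduction does not change the translations. ∎

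The system Res($k$)+∀red [4] extends Res($k$) by one rule: a universal variable may be replaced by a constant in a line that contains no variable of a later block.

**Theorem 11.**

1. *There are QCNFs with prefix $\exists X\forall u\exists T$ that have polynomial-size $\mathsf{CAQE}$ and $\mathsf{CAQE}^{\mathrm{core}}$ refutations, but require exponential-size refutations in LQU⁺-Res and in IRM-calc. In particular they are exponentially hard for ∀Red+Res, Q-Res, ∀Exp+Res and QCDCL.*
2. *For every constant $k$, the same separation holds against Res($k$)+∀red, with $\lceil\log_2(k+1)\rceil$ universal variables.*

*Proof.* Take the CNFs $G$ of Theorem 1 with their short Res($k+1$) refutations $\pi$, and put $w=k+1$. Proposition 7 gives the upper bounds for $\Phi_\pi$. By Lemma 8, $\mathrm{Exp}(\Phi_\pi)$ requires exponential-size Res($k$) refutations. For $k=1$, Lemma 10 now gives (1).

For (2), replace each line $L$ of a Res($k$)+∀red refutation by its $2^{|U|}$ instances $L^\mu$, obtained by applying $\mu$ and renaming each $t$ to $t^\mu$. Res($k$) inferences are preserved up to weakening. The premise of a reduction contains no $T$-variable, so every instance of its conclusion is an instance of its premise. We obtain a Res($k$) refutation of $\mathrm{Exp}(\Phi_\pi)$ that is only polynomially larger. ∎

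**Remark 12.** Part (1) also holds if the calculi use the reflexive resolution-path dependency scheme [17]. Add a variable $g$ to $X$, together with the clauses $g\vee u\vee t_\tau$ and $g\vee\bar u\vee t_\tau$. With the clauses $D_{\tau,\ell}$ they form a resolution path from $u$ to $\bar u$ through each $t_\tau$, so every $t_\tau$ depends on $u$. Setting $g=1$ preserves both the short runs and the projection.

We turn to the opposite direction. We choose formulas whose short refutations use more lemmas than an abstraction can hold before it becomes unsatisfiable.

**Theorem 13.** *There are QCNFs with prefix $\exists X\forall u\exists t$ that have polynomial-size ∀Red+Res and ∀Exp+Res refutations, but require exponential-size $\mathsf{CAQE}^{\mathrm{sel}}$ and $\mathsf{CAQE}$ refutations.*

*Proof.* Let $G_1,G_2$ be variable-disjoint copies of the pigeonhole formula with $n+1$ pigeons and $n$ holes. This formula is minimally unsatisfiable and exponentially hard for Res [9]. Let $\Gamma$ consist of

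- the clauses $E\in G_1\cup G_2$;
- the clauses $\bar z_E\vee\bar\ell$ for $\ell\in E\in G_1\cup G_2$, with new variables $z_E$;
- the clause $\bigvee_Ez_E$.

$\Gamma$ has a short Res refutation, which derives every $\bar z_E$. Let $X$ be the set of variables of $\Gamma$. The matrix consists of $N:=u\vee\bar t$ and the clauses $C^+:=C\vee u\vee t$ for $C\in\Gamma$.

In ∀Red+Res we derive all lines $\{C^+,N\}^1$ and then refute $\Gamma$. In ∀Exp+Res we derive $\Gamma$ from the copy $u=0$.

Consider any $\mathsf{CAQE}^{\mathrm{sel}}$ run. Suppose that $\mathcal R_1$ contains $\{E^+,N\}$ for all $E$ in one of $G_1,G_2$. Then $A_1(\varphi)$ is unsatisfiable by Lemma 3(1), and the run ends. Refinements are added one at a time, so some pair $\{E^+,N\}$ is missing from the final $\mathcal R_1$. Say $E\in G_1$.

Restrict the final formula $A_1(\varphi)$ as follows. Assign the variables of $G_1$ so that only $E$ is falsified. Set $z_E=1$ and the other $z$-variables to $0$. Set $b_{E^+}=b_N=1$ and the other selectors to $0$.

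No proper subset of $\{E^+,N\}$ is false from block 2. Hence every member of $\mathcal R_1$ contains a clause outside this pair, and all refinement clauses are satisfied. Of the other clauses, exactly $G_2$ remains. So the last Res refutation of the proof has exponential size. ∎

**Corollary 14.** *$\mathsf{CAQE}$ is incomparable with each of ∀Red+Res, Q-Res, QU-Res, LD-Q-Res, LQU⁺-Res, ∀Exp+Res, IR-calc, IRM-calc and Res($k$)+∀red for constant $k$.*

## 6 CAQE vs $\forall\mathsf{Red{+}Res}^{\mathrm{NP}}$: the cost of reusing refinements

In this section we count only queries. Proposition 4 shows that $\forall\mathsf{Red{+}Res}^{\mathrm{NP}}$ simulates both of our systems, so we study the converse.

**Theorem 15.** *Let $\Phi$ have $d$ blocks and a ∀Red+Res refutation $\nu$ with $s$ lines. Then*

1. *$\mathsf{CAQE}^{\mathrm{sel}}$ can refute $\Phi$ with $O(s)$ queries;*
2. *if $d\le4$, $\mathsf{CAQE}$ can refute $\Phi$ with $O(s)$ queries;*
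3. *CAQE without reuse can refute $\Phi$ with $s^{O(d)}$ queries.*

*Hence, with respect to oracle size, $\forall\mathsf{Red{+}Res}^{\mathrm{NP}}$ is equivalent to $\mathsf{CAQE}^{\mathrm{sel}}$ on all prefixes and to $\mathsf{CAQE}$ on at most four blocks.*

*Proof.* (1) We give each call $\mathrm{solve}(i,S)$ a *target*, which is a line $W^{i-1}$ of $\nu$ with $W\subseteq S$. The first target is the last line of $\nu$. We ensure that every call with $i>1$ returns $(\text{false},W)$, and that $S=W$ in existential calls with $i>1$. In particular, the universal blocks never acquire refinements.

If $Q_i=\forall$, the target was derived from $W^i$. Choose $\alpha$ falsifying $W|_{V_i}$, and let $\beta$ be the characteristic function of $W$. This is a model of $A_i(S)$. The recursive call receives $S'=W$ and the target $W^i$.

If $Q_i=\exists$, let $W_1^i,\dots,W_g^i$ be the premises of the target. Every $\alpha$ falsifies some $W_h|_{V_i}$, and then $W_h\subseteq S[\alpha]$. For $i=d$ the $W_h$ are singletons, so $A_d(W)$ and $A_d(S)$ are unsatisfiable. For $i<d$, whenever the query yields a model $\alpha\cup\beta$, we choose such a $W_h^i$ as the next target. By Lemma 3(1), $W_h$ is not yet in $\mathcal R_i$, and it is added when the recursive call returns. Once $A_i(S)$ is unsatisfiable, we return $S$.

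Every universal call, except possibly the top-level call, puts a new line of $\nu$ into some $\mathcal R_i$. So there are at most $s+1$ universal calls. Each accounts for at most three queries: its own, the positive query that led to it, and the negative query that ends its recursive call. At most one further query is made at the top level.

(2) Use the same strategy with $S'=S[\alpha]$. An existential call may now have $S\supsetneq W$. At block $d$ it can still return $W$. For $d\le4$ there is at most one other existential block. It is called only once, and the set it returns is irrelevant.

(3) Again use the same strategy. Without reuse, $\mathcal R_i$ contains only premises of the current target, for $i<d$. These are subsets of $W$. By Lemma 3(1), $A_i(W)$ is therefore unsatisfiable as soon as $A_i(S)$ is, and we return $W$. Every call makes at most $s$ recursive calls. ∎

With five blocks, an inner existential block is called repeatedly. Refinements from earlier calls can then end a later call before it has learned what it needs.

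**Theorem 16.** *There are QCNFs with five blocks and size $O(n)$ that have ∀Red+Res refutations with $O(n)$ lines, while every $\mathsf{CAQE}$ run on them makes at least $2^{n-1}$ queries. Without reuse, polynomially many queries suffice.*

*Proof.* The prefix is $\exists X\forall u\exists Y\forall v\exists t$. The block $X$ contains $x_1,\dots,x_n$ and the variables $z_{c,i}$ for $c\in\{1,2\}$ and $0\le i\le n$. The block $Y$ contains the variables $y_{c,i}$ for $c\in\{1,2\}$ and $1\le i\le n$. Let $\Gamma$ consist of $\bigvee_{c,i}z_{c,i}$ and the following clauses for each *copy* $c$.

| Index | Main clauses | Helper clauses |
|---|---|---|
| $1\le i\le n$ | $x_i\vee y_{c,i}$ and $\bar x_i\vee y_{c,i}$ | $\bar z_{c,i}\vee\bar y_{c,i}$ |
| $i=0$ | $\bar y_{c,1}\vee\dots\vee\bar y_{c,n}$ | $\bar z_{c,0}\vee y_{c,h}$ for $1\le h\le n$ |

The main clauses of either copy are unsatisfiable by themselves. The matrix consists of $N:=v\vee\bar t$ and the clauses $C^+:=C\vee u\vee v\vee t$ for $C\in\Gamma$.

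*Upper bound.* Derive $\{C^+,N\}^3$ for all $C\in\Gamma$. Each main clause, together with the helper clauses of its copy and index, is contradictory on $Y$. The clause $\bigvee z_{c,i}$ is empty on $Y$. After reducing $u$, we obtain lines with the $X$-parts
$$x_i\vee\bar z_{c,i},\qquad \bar x_i\vee\bar z_{c,i},\qquad \bar z_{c,0},\qquad \bigvee_{c,i}z_{c,i},$$
which are contradictory. Theorem 15(3) gives the claim about runs without reuse.

*Lower bound.* Fix a $\mathsf{CAQE}$ run. A set that is false from block 4 contains $N$ and at least one other clause.

A refinement is added to $\mathcal R_3$ only if the current set $S'$ is false from block 4 and includes no member of $\mathcal R_3$. Here $S'$ consists of all clauses open under the current assignment of $X\cup\{u\}\cup Y$. Its falsity forces $u=0$. Then, for each copy, $S'$ includes $\{E^+,N\}$ for some main clause $E$ of that copy.

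Consequently $\mathcal R_3$ stops growing once it contains the pairs $\{E^+,N\}$ for all main clauses of one copy. Refinements are added one at a time, so the final $\mathcal R_3$ misses the pair $\{E^+,N\}$ of some main clause $E$. Let $c$ and $i$ be the copy and index of $E$, and let $c'$ be the other copy.

Consider the assignments $\alpha$ of $X$ that falsify $E|_X$ and make $z_{c,i}$ the only true $z$-variable. There are at least $2^{n-1}$ of them. For each, the final $\mathcal R_1$ contains a set $W\subseteq\varphi[\alpha]$. This set was returned by block 3, so $A_3(W)$ is unsatisfiable with respect to the final $\mathcal R_3$.

We claim that for every $h\in\{1,\dots,n\}$, the set $W$ contains $F^+$ for a main clause $F$ of copy $c'$ and index $h$. Suppose this fails for $h$. Let $\eta$ set $y_{c',h}=0$, set $y_{c,i}=0$ if $i\ge1$, and set the rest of $Y$ to $1$. Then $\alpha\cup\eta$ satisfies

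- $\bigvee z_{c,i}$ and all helper clauses,
- all main clauses of copy $c$ except $E$, and
- all main clauses of copy $c'$ whose index is not $h$.

Thus $W[\eta]\subseteq\{E^+,N\}$, which includes no member of $\mathcal R_3$. By Lemma 3(1), $A_3(W)$ is satisfiable, a contradiction.

So $W|_X$ contains a literal of every $x_h$, and $\alpha$ falsifies all these literals. Different $\alpha$ therefore need different $W$, and $|\mathcal R_1|\ge2^{n-1}$. ∎

The lower bound is unaffected by restarts that abandon the pending calls and keep the refinements.

## 7 CAQE vs QCDCL

We use the QCDCL proof system with cube learning as defined in [7, Section 8]. A proof is a sequence of trails, each with a learned clause or cube. We need the following properties.

- A decision is made only in the leftmost block that has an unassigned variable, and only if no clause is unit or falsified after universal reduction.
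- Clauses propagate only existential literals. All learned cubes are derived from initial cubes, which satisfy the matrix. Each initial cube needs its own trail.
- A clause is learned by resolving the conflict clause with antecedents in reverse trail order, stopping at any point, and reducing.

To discount propositional reasoning, [7] does not count the trails that are *CDCL steps*. We use only a necessary condition for being a CDCL step: the trail has a point after which only existential variables are assigned, and the next trail, if there is one, begins with the segment up to that point.

A QCNF with prefix $\exists X\forall U\exists T$ has the *XT-property* if every clause with both $X$- and $T$-variables contains a $U$-variable, and the clauses over $T$ alone are neither unit nor resolvable with each other. On false formulas of this kind, QCDCL with free CDCL steps simulates $\mathsf{CAQE}^{\mathrm{core}}$ with respect to oracle size [7]. Failed assumptions break this simulation.

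**Theorem 17.** *On false $\Sigma_3^b$ QCNFs with the XT-property, $\mathsf{CAQE}$ and QCDCL are exponentially separated in both directions, even if Res refutations and CDCL steps are not counted.*

*Proof.* The equality formula has prefix $\exists x_1\dots x_n\forall u_1\dots u_n\exists t_1\dots t_n$ and the clauses $x_i\vee u_i\vee t_i$, $\bar x_i\vee\bar u_i\vee t_i$ and $\bigvee_i\bar t_i$. It has polynomial-size QCDCL refutations [8]. A set that is false from block 2 contains a clause with $x_i$ or $\bar x_i$ for every $i$, so it is included in $\varphi[\alpha]$ for at most one $\alpha$. Hence $\mathsf{CAQE}$ needs $2^n$ refinements.

For the other direction let $n\ge2$. Take the prefix $\exists X\forall u\exists T$ with $X=\{x_1,\dots,x_n\}$ and $T=\{t_1,\dots,t_n,s_1,s_2\}$, and the clauses

- (A) $\lambda_i\vee\upsilon\vee t_i$ for all $i$, all $\lambda_i\in\{x_i,\bar x_i\}$ and all $\upsilon\in\{u,\bar u\}$;
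- (B) $\bar t_1\vee\dots\vee\bar t_n$;
- (C) $u\vee\sigma_1\vee\sigma_2$ for all $\sigma_1\in\{s_1,\bar s_1\}$ and $\sigma_2\in\{s_2,\bar s_2\}$.

This formula has the XT-property. $\mathsf{CAQE}$ refutes it with four queries: it picks any assignment of $X$, picks $u=0$, returns the four clauses (C) from block 3, and finds $A_1(\varphi)$ unsatisfiable.

Consider a QCDCL refutation. The matrix is unsatisfiable, so no cube is learned. Hence $u$ is assigned only by a decision, after all of $X$. Let $\Delta$ be the set of assignments of $X$ that occur in trails assigning $u$. We show by induction that every learned clause is of one of three kinds:

- a clause of the matrix;
- (D) $\upsilon\vee\bigvee_{i\in I}\lambda_i\vee\bigvee_{i\notin I}\bar t_i$ with $\emptyset\ne I\subsetneq\{1,\dots,n\}$;
- a clause over $X$ implied by $\bigwedge_{\gamma\in\Delta}\neg\gamma$.

By the induction hypothesis, every clause with a $T$-literal has a literal of $u$ or at least two $T$-literals. So, before $u$ is assigned, only clauses over $X$ propagate or are falsified. If a conflict clause is over $X$, the analysis uses only clauses over $X$, and the learned clause is of the third kind.

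Once the trail contains $\gamma\in\Delta$ and a value of $u$, each unassigned $t_i$ has a unit clause of type (A). Any assignment of all $t_i$ falsifies a clause. So a conflict occurs without a further decision, and the clauses (C) play no role.

Literals $t_i$ are propagated by (A), and literals $\bar t_i$ by (B) or (D). The $X$- and $u$-literals of all these antecedents are false under the trail. Each resolution over a $t_i$ therefore gives a clause of shape (D) with a larger set $I$, until $\upsilon\vee\neg\gamma$ is reached. The $T$-literals follow the $X$-literals in the trail, so resolution over $X$ can begin only after that. It then uses only clauses over $X$. This completes the induction.

The empty clause is learned, so $\Delta$ contains all $2^n$ assignments. For each $\gamma\in\Delta$, consider the last trail that contains $\gamma$ and assigns $u$. If it were a CDCL step with a successor, the successor would also contain $\gamma$ and assign $u$. Hence at least $2^n-1$ trails are not CDCL steps. ∎

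The short run above depends on a good choice of failed assumptions. On true formulas no such choice is needed.

**Proposition 18.** *There are true QCNFs with two blocks on which every $\mathsf{CAQE}$ run makes at most $2n+3$ queries, while every QCDCL verification has at least $2^n$ trails.*

*Proof.* Take the prefix $\forall u_1v_1\dots u_nv_n\exists t_0\dots t_n$. The matrix contains clauses over $t_0,\dots,t_n$ saying that exactly one $t_j$ is true, and for $1\le i\le n$ the clauses
$$\bar t_0\vee u_i\vee v_i,\qquad\bar t_i\vee\bar u_i,\qquad\bar t_i\vee\bar v_i.$$
The formula is true: choose some $t_i$ with $u_i=v_i=0$ if there is one, and $t_0$ otherwise.

Block 2 has only $n+1$ possible responses. After a response has been found, the refinement forces every later universal move to leave open a clause that this response does not satisfy. So no response is repeated, and there are at most $2(n+1)+1$ queries.

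In a verification, every universal assignment $\mu$ is consistent with some initial cube. As in [10], this follows by walking back from the empty cube through premises consistent with $\mu$. Let $\mu$ make exactly one of $u_i,v_i$ true for each $i$. An initial cube consistent with $\mu$ cannot contain any $t_i$ with $i\ge1$. It therefore contains $t_0$, and hence the true variable of each pair. So these $2^n$ assignments need different initial cubes. ∎

## 8 Conclusion

Level-ordered Q-resolution is neither an upper nor a lower bound on the strength of CAQE. Selector variables let a resolution-based SAT solver carry out DNF-resolution, and no weaker base system closed under projections suffices in Tentrup's calculus. In particular, CAQE runs cannot in general be certified with polynomial overhead in Q-Res, LQU⁺-Res or IRM-calc, and lower bounds for these calculi do not automatically apply to the solver. At the same time, the refinement loop can block lemmas that short proofs need. In the oracle model this defect disappears if the universal player may withhold open clauses, as in $\mathsf{CAQE}^{\mathrm{sel}}$.

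Our separating formulas are crafted, and our size bounds assume, as usual in proof complexity, that the SAT solver finds short refutations when they exist. It would be interesting to measure both effects on benchmark instances. On the theoretical side, it remains open which propositional system takes the place of DNF-resolution when the strengthening and expansion rules of [18] are added. It is also open whether deleting refinements lets $\mathsf{CAQE}$ simulate $\forall\mathsf{Red{+}Res}^{\mathrm{NP}}$ on prefixes of unbounded length.
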